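\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dS}{\partial\Sigma}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
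\newtheorem{definition}[theorem]{Definition}

\title{Harmonic maps and the abelian WZW-model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A short proof is given of Posthuma's theorem that a compact torus with an even level defines a unitary conformal field theory. The operator of a Riemann surface is written as a sum over harmonic maps. Gluing follows from Dirichlet's principle and one Gaussian integral, and the anomaly is matched with the determinant line by the Mayer--Vietoris sequence. The unitary modular functor, on which the original proof rests, is recovered as a corollary.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper gives a short proof of the main theorem of Posthuma \cite{P}. Let $T$ be a torus of dimension $c$ with an even level, and let $\h_\lambda$ be the irreducible positive energy representations of its loop group. The theorem says that $\bigoplus_\lambda\h_\lambda\otimes\h_\lambda^*$ carries a unitary conformal field theory of central charge $c$ in the sense of Segal \cite{S}, the abelian WZW-model.

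In \cite{P} this is the end of a long chain. One quantizes infinite dimensional moduli spaces of $T$-bundles, proves that quantization commutes with reduction, and obtains a unitary factorization of the conformal blocks by shrinking an annulus. The operator of a surface is then $\sum_i\beta_i\otimes\bar\beta_i$, summed over an orthonormal basis of blocks.

Our starting point is that this sum is a density matrix for the loop group, and that its characteristic function can be written down without knowing the blocks. It is the sum of the classical weights of all harmonic maps with given boundary values. If we take this as the definition, composition of operators becomes Dirichlet's principle, up to a Fredholm determinant. That determinant is the gluing anomaly of Segal's determinant line, written in a trivialization supplied by integral cohomology. The construction uses no moduli spaces, reduction or conformal blocks. Unitarity of factorization follows afterwards from a dimension count.

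Several ingredients come from earlier work. Segal \cite[\S10]{S} treats the $\sigma$-model of a torus by Heisenberg groups. The description of WZW states as functions on the loop group is standard in physics \cite{G}, as is the $B$-field in our weight, cf.\ \cite{Lu}. Gaussian kernels were used for Segal's axioms by Pickrell \cite{Pi}. Closest to \S\ref{harm} is the gluing of the compactified boson by Guillarmou, Kupiainen and Rhodes \cite{GKR}, extended to higher rank by Yao \cite{Y}. These authors have no $B$-field. They normalize by $\zeta$-determinants, whose gluing law is the theorem of \cite{BFK}, and they follow homology bases through several topological cases. Here one unfolding argument covers all topologies, and linear algebra replaces the $\zeta$-determinants. Real boundary conditions for $\bar\partial$ were used in gluing formulas by Wentworth \cite{W}, following Alvarez. For another approach to unitarity of abelian blocks, see \cite{BL}.

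\subsubsection*{\textbf{Outline of the paper}}
Section \ref{hilb} realizes the Hilbert space as a space of functions. Section \ref{harm} defines the kernels and glues them, and section \ref{det} identifies the anomaly. This proves the main result, Theorem \ref{main}. The rest of section \ref{cft} shows that our operators are those of \cite{P} and deduces the unitary modular functor. Standard facts are collected in the appendix. No result of \cite{P} is used.

\section{The Hilbert space}\label{hilb}
\subsection{Representations of the loop group}
Let $T=\ft/\Lambda$, where $\ft$ is a Euclidean space of dimension $c$ and $\Lambda$ is an even lattice with dual $\Lambda^\circ$. Put $A=\Lambda^\circ/\Lambda$ and $\nu=\operatorname{vol}(T)$. Choose a bilinear form $B$ on $\ft$, integral on $\Lambda$, with $B(x,x')+B(x',x)=\ip{x,x'}$. We write $\ee(t)=e^{-2\pi it}$ and $S^1=\R/\Z$.

A loop in $T$ is uniquely of the form $\ell=x+m\theta+\phi$. Here $y=(x,m)$ lies in $Y=T\times\Lambda$, and $\phi$ lies in the space $V$ of smooth $\ft$-valued functions of mean zero. The central extension of $LT$ at the given level has cocycle $\ee(b)$, where
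\[
b(\ell,\ell')=B(x,m')-B(m,x')+\tfrac12B(m,m')+\oint B(\phi,d\phi')\ \in\R/\Z .
\]
Give $V$ the symplectic form $\omega(\phi,\phi')=\oint\ip{\phi,d\phi'}$ and the norm $\|\phi\|^2=2\pi\sum_n|n||\phi_n|^2$. Its Fock space $\F$ has a vacuum $\Omega$ and Weyl operators with
\begin{equation}\label{weyl}
W(\phi)W(\phi')=\ee(\tfrac12\omega(\phi,\phi'))W(\phi+\phi'),\qquad
\ip{\Omega,W(\phi)\Omega}=e^{-\pi\|\phi\|^2/2}.
\end{equation}
On $\ell^2(\Lambda^\circ)\otimes\F$ put
\[
U(\ell)\big(|p\rangle\otimes\xi\big)=\ee\Big(\ip{p,x}+B(m,x)+\tfrac12B(m,p)-\tfrac12\oint B(\phi,d\phi)\Big)\,|p+m\rangle\otimes W(\phi)\xi .
\]
Substitution gives $U(\ell)U(\ell')=\ee(b(\ell,\ell'))U(\ell+\ell')$. The subspaces $\h_\lambda=\ell^2(\lambda+\Lambda)\otimes\F$, for $\lambda\in A$, are the irreducible positive energy representations at this level \cite[\S9.5]{PS}. We regard
\[
\h=\bigoplus_{\lambda\in A}\h_\lambda\otimes\h_\lambda^*
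\]
as the space of block diagonal Hilbert--Schmidt operators.

\subsection{Characteristic functions}
Let $V'$ be the completion of $V$ in the norm $\|\phi\|_-^2=\sum_n n^{-2}|\phi_n|^2$, with the Gaussian measure $\mu$ of \S\ref{gauss}. Give $X=Y\times V'$ the product of the Riemannian, counting and Gaussian measures. For $\rho\in\h$ of trace class, define
\[
\chi_\rho(\ell)=\frac{\tr(\rho\,U(\ell))}{w_0(\phi)},\qquad
w_0(\phi)=e^{-\pi\|\phi\|^2/2}\,\ee\Big(-\tfrac12\oint B(\phi,d\phi)\Big).
\]

\begin{lemma}\label{pw}
There is a unitary $\Phi:\h\to L^2(X)$ such that $\Phi\rho=\nu^{-1/2}\chi_\rho$ whenever $\rho$ is of trace class and $\chi_\rho$ extends continuously to $X$. The same holds for tensor powers.
\end{lemma}
\begin{proof}
Up to constant phases, the operator $|p\rangle\langle p+m|$ contributes the character $\ee(\ip{p,x}+B(m,x))$ on $T\times\{m\}$. These functions form an orthogonal basis of $L^2(Y)$, each of square norm $\nu$. For a single oscillator, the Hermite matrix coefficients of $W(z)$ form an orthonormal basis of $L^2(\C)$ \cite[Ch.~1]{F}. After division by $e^{-\pi|z|^2/2}$ they form one for the Gaussian measure, and the vacuum coefficient becomes $1$. The tensor product of these bases defines $\Phi$.

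Let $\rho_N$ be obtained from $\rho$ by tracing out the oscillators of frequency greater than $N$ and putting them in the vacuum state. Then $\chi_{\rho_N}(y,\phi)=\chi_\rho(y,\phi_{\le N})$. Approximating $\rho_N$ by finite matrices shows that this function is $\nu^{1/2}\Phi\rho_N$. The map $\rho\mapsto\rho_N$ is a contraction in trace norm and fixes any given matrix unit for large $N$, so $\rho_N\to\rho$. By continuity, $\chi_{\rho_N}\to\chi_\rho$ pointwise on $X$. Hence the two limits agree.
\end{proof}

\section{Harmonic maps and gluing}\label{harm}
\subsection{The kernel of a surface}
Riemann surfaces are compact, with each boundary circle smoothly parametrized by $S^1$. A circle is outgoing if its parametrization gives the boundary orientation, and incoming otherwise. For a continuous, piecewise smooth map $u:\Sigma\to T$ put
\[
\En(u)=\int_\Sigma\ip{du\wedge*du},\quad q(u)=\tfrac12\int_\Sigma B(du\wedge du),\quad w(u)=e^{-\pi\En(u)/2}\,\ee(-q(u)).
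\]
The weight $w$ is multiplicative under cutting $\Sigma$. Each homotopy class relative to $\dS$ contains a harmonic map, unique up to constants on closed components. By Stokes' theorem $q$ is constant on the class, and Dirichlet's principle takes the form
\begin{equation}\label{dir}
w(u+h)=w(u)\,e^{-\pi\En(h)/2}\qquad(u\text{ harmonic},\ h:\Sigma\to\ft,\ h|_{\dS}=0).
\end{equation}
For $\phi\in V^{\dS}$, with one component for each circle, let $w_\partial(\phi)$ be the product of $w_0$ over the outgoing circles and of $\bar w_0$ over the incoming ones.

\begin{definition}
For $\Sigma$ connected with boundary, and $\ell=(y,\phi):\dS\to T$, put
\[
K_\Sigma(\ell)=\frac1{w_\partial(\phi)}\sum_{u\text{ harmonic},\ u|_{\dS}=\ell}w(u).
\]
For $\Sigma$ closed and connected put $K_\Sigma=\nu\sum_u w(u)$, with one harmonic map from each homotopy class. In general, take the product over the components.
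\end{definition}

\begin{lemma}\label{l2}
The series $K_\Sigma$ extends termwise to a continuous function on $X^{\dS}$, and the sum of the absolute values of its terms lies in $L^2$. As a vector in $L^2$, $K_\Sigma$ depends smoothly on $\Sigma$.
\end{lemma}
\begin{proof}
For closed $\Sigma$ it is a theta series, so let $\Sigma$ be connected with boundary. Write $u=a+\tilde\phi$, where $\tilde\phi$ is the harmonic extension of $\phi$ and $a|_{\dS}=y$. Then $da$ lies in the finite dimensional space $V_0$ of closed and coclosed $1$-forms that restrict to a constant multiple of $d\theta$ on each circle. Since $\phi$ has mean zero, Stokes' theorem gives $q(u)=q(a)+\frac12\oint_{\dS}B(\phi,d\phi)$. Therefore
\begin{equation}\label{terms}
K_\Sigma(y,\phi)=\sum_{a|_{\dS}=y}\ee(-q(a))\,e^{-\pi Q(da,\phi)/2},\qquad
Q(\eta,\phi)=\|\eta+d\tilde\phi\|_{L^2}^2-\|\phi\|^2 .
\end{equation}
By Lemma \ref{dn}, the form $Q$ is bounded with respect to $r=\|\eta\|_{L^2}^2+\|\phi\|_-^2$, so each term extends.

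The trace inequality for closed forms gives $\|\phi\|\le C\|\eta+d\tilde\phi\|_{L^2}$. Hence $\|\eta+d\tilde\phi\|^2\ge3\epsilon(\|\eta\|^2+\|\phi\|^2)$ for some $\epsilon>0$. Put
\[
Q_0(\phi)=\min_\eta\big(Q(\eta,\phi)-2\epsilon\|\eta\|^2\big)-\epsilon\|\phi\|_-^2 .
\]
This form is continuous on $V'^{\,\dS}$, and $\|\phi\|^2+Q_0(\phi)\ge2\epsilon\|\phi\|^2$. So $e^{-\pi Q_0/2}\in L^2(\mu)$ by \eqref{G}. By construction,
\[
\sum_a e^{\pi\epsilon r/2}e^{-\pi Q(da,\phi)/2}\le e^{-\pi Q_0(\phi)/2}\sum_a e^{-\pi\epsilon\En(a)/2}.
\]
The last sum runs over a translate of the lattice $H^1(\Sigma,\dS;\Lambda)\subset V_0$, so it is bounded in $y$. Its integral over $y$ is the integral of a Gaussian over a closed subgroup of $V_0$, which is finite. It is therefore in $L^2$. This proves the first two claims.

When the complex structure varies, label the maps $a$ by their relative homotopy classes. Then $q(a)$ is fixed, while $Q$ varies smoothly among $r$-bounded forms. The spare factor $e^{\pi\epsilon r/2}$ thus dominates all derivatives, locally in the parameters.
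\end{proof}

\subsection{Gluing}\label{glue}
Let $\Sigma=\Sigma_1\cup_S\Sigma_2$, where $S$ consists of $s\geq1$ circles, outgoing for $\Sigma_1$ and incoming for $\Sigma_2$. All our constructions are multiplicative over components, so we assume that $\Sigma$ is connected.

Write a function on $S$ as $h=x+\psi$, with $x$ locally constant and $\psi$ of mean zero on each circle. Put $(h,h)=|x|^2+\|\psi\|^2$. Let $\hat h$ be the extension of $h$ that is harmonic on $\Sigma_1$ and on $\Sigma_2$ and vanishes on $\dS$. Define a symmetric operator $M$ on real functions by
\[
\En(\hat h)=2(h,Mh).
\]
By Lemma \ref{dn}, $M-1$ is smoothing. If $\dS\ne\emptyset$, then $M$ is positive and invertible, and we put $\delta=\det M$. If $\Sigma$ is closed, its kernel consists of the constants. We then put $\delta=s^{-1}\det'M$, where the prime omits the zero eigenvalue.

\begin{proposition}\label{sew}
Integration over the boundary values on $S$ gives
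\[
\int_{X^S}K_{\Sigma_1}K_{\Sigma_2}=\delta^{-c/2}K_\Sigma .
\]
\end{proposition}
\begin{proof}
Fix the values $(y,\phi)$ on $\dS$, at first with $\phi$ smooth. Let $\mathcal P$ be the manifold of continuous maps $a:\Sigma\to T$ that are harmonic on both pieces, equal $y$ on $\dS$, and restrict on $S$ to an element of $Y^S$. It covers a union of components of $Y^S$, and by \eqref{terms} the left hand side unfolds to an integral over $\mathcal P\times V'^{\,S}$.

Every homotopy class relative to $\dS$ meets $\mathcal P$. Two elements of $\mathcal P$ are homotopic precisely when they differ by $\hat x$ with $x\in\ft^S$. So $\mathcal P$ has one component for each class. This component is a copy of $\ft^S$, divided by the diagonal $\Lambda$ if $\Sigma$ is closed.

Fix $a$ in one component, and let $u'$ be $a$ plus the piecewise harmonic extension of $\phi$ that vanishes on $S$. The two factors $w_0$ along $S$ are conjugate. So for smooth $h=x+\psi$ the integrand is $w(u'+\hat h)\,e^{\pi\|\psi\|^2}/w_\partial(\phi)$. The harmonic map $u$ in the class of $u'$ equals $u'+\hat h_0$ for a smooth $h_0$. By \eqref{dir}, the integrand is
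\[
\frac{w(u)}{w_\partial(\phi)}\,\exp\big(-\pi(h-h_0,M(h-h_0))+\pi\|\psi\|^2\big).
\]
After cancelling $\|\psi\|^2$, this holds on $V'^{\,S}$ by continuity.

If $\dS\neq\emptyset$, then \eqref{G} shows that the exponential has integral $(\det M)^{-c/2}$ against $dx\,d\mu(\psi)$. If $\Sigma$ is closed, the exponential is invariant under the diagonal torus, whose volume is $\nu s^{c/2}$, and the orthogonal directions give $(\det'M)^{-c/2}$. In both cases the component contributes $\delta^{-c/2}$ times the corresponding term of $K_\Sigma$.

By \eqref{G} again, its contribution is continuous in $\phi\in V'^{\,\dS}$, so this identity holds for all $\phi$. The integrand has constant phase on each component. Hence Lemma \ref{l2} and Tonelli's theorem allow us to sum over the components.
\end{proof}

\section{The determinant line}\label{det}
\subsection{A real trivialization}
We recall the definition from \cite[\S6]{S}. Let $\Omega_+(\dS)$ consist of the complex functions with Fourier modes $n\ge0$ on outgoing circles and $n<0$ on incoming ones, and let $\pr$ be the projection onto it. For connected $\Sigma$, the line $\Det_\Sigma$ is the determinant line of $\pr:\Hol(\Sigma)\to\Omega_+(\dS)$, or of $\bar\partial$ if $\Sigma$ is closed.

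In the situation of \S\ref{glue}, put $\Sigma_0=\Sigma_1\sqcup\Sigma_2$, and let subscripts $1,2$ denote the two boundary values along $S$. The operators $\Hol(\Sigma_0)\to\Omega_+(\dS)\oplus C^\infty(S;\C)$ given by
\[
Pf=(\pr f,\ f_1-f_2),\qquad P_0f=\big(\pr f,\ (f_1)_{\ge0}-(f_2)_{<0}\big)
\]
have determinant lines $\Det_\Sigma$ and $\Det_{\Sigma_0}$. They differ by a smoothing operator, and this defines the gluing isomorphism.

From now on we regard operators as real, and use the notation $|P|$ and $[P]$ of \S\ref{lines}. Thus $[P]$ is the positive element of the determinant line singled out by lattices in the kernel and cokernel. Cohomology has real coefficients and carries its integral lattice.

Let $\Sigma$ be connected with boundary, and consider
\[
R_\Sigma:\Hol(\Sigma)\to C^\infty(\dS;\R),\qquad f\mapsto\re f|_{\dS}.
\]
Its kernel is $iH^0(\Sigma)$. Its cokernel is $H^1(\Sigma)$, by the map sending a harmonic function $u$ to $[*du]$. This map is onto: since $\bar\partial$ is surjective, each closed form can be written as $*du-dv=-2\im\bar\partial(u+iv)$. The operator $\re_{\dS}:\Omega_+(\dS)\to C^\infty(\dS;\R)$ has kernel $i\R$ on each outgoing circle and cokernel $\R$ on each incoming one. By Lemma \ref{dn}, $R_\Sigma$ equals $\re_{\dS}\circ\pr$ up to a smoothing operator. So the equation
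\[
[R_\Sigma]=[\re_{\dS}]\,e'_\Sigma
\]
defines a positive element $e'_\Sigma\in\Det_\Sigma\otimes\overline{\Det}_\Sigma$. For closed $\Sigma$ we put $e'_\Sigma=[\bar\partial]$, identifying $\coker\bar\partial$ with $H^1(\Sigma)$ by $-2\im$.

Finally, let $e_\Sigma=2^{n/2}e'_\Sigma$ if $\Sigma$ has $n\ge1$ boundary circles, and $e_\Sigma=2e'_\Sigma$ if it is closed. We extend both notations multiplicatively. The section $e_\Sigma$ is smooth in families, because the kernels and cokernels above have constant dimension.

\subsection{The anomaly}
\begin{proposition}\label{anom}
Under the gluing isomorphism, $e_\Sigma=\delta\cdot e_{\Sigma_1}\otimes e_{\Sigma_2}$.
\end{proposition}
\begin{proof}
Write $f=u+iv\in\Hol(\Sigma_0)$, and put
\[
R_0f=(u|_{\dS},u_1,u_2),\qquad Rf=(u|_{\dS},\,u_1-u_2,\,v_1-v_2).
\]
Thus $R_0=R_{\Sigma_0}$, and $R$ has the kernel and cokernel of $R_\Sigma$, or of $\bar\partial$ if $\Sigma$ is closed. Explicitly, to find the class of a closed form $\eta$ in $\coker R$, solve $*du-dv=\eta$ on $\Sigma_0$ and apply the formula for $R$ to $(u,v)$.

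Let $d$ differentiate the third component. For $u$ harmonic on $\Sigma_0$, put
\[
\NN(u|_{\dS},u_1,u_2)=\big(u|_{\dS},\,u_1-u_2,\,(*du)_1-(*du)_2\big).
\]
The Cauchy--Riemann equations say that $d\circ R=\NN\circ R_0$. We compare the integral elements on the two sides.

\emph{Step 1: $[\NN]$ gives $\delta$.} Define $G:C^\infty(S;\R)\to\Omega^1(S)$ by $\oint h\,Gh'=(h,h')$. By Lemma \ref{dn}, $\NN$ is a smoothing perturbation of the invertible operator
\[
\NN_0(k,u_1,u_2)=\big(k,\,u_1-u_2,\,G(u_1+u_2)\big).
\]
Green's formula gives $\NN(0,h,h)=(0,0,2GMh)$. Hence $\NN_0^{-1}\NN$ is block triangular, with diagonal blocks $M$ and the identity. It follows that $\ker\NN=Z:=H^0(\Sigma,\dS)$, and that $\oint_S$ identifies $\coker\NN$ with $H^2(\Sigma)$.

If $\dS\neq\emptyset$, both vanish and $[\NN]=\det M\,[\NN_0]$. If $\Sigma$ is closed, the lattices in the kernel and cokernel of $M$ are generated by the constant functions $1$ and $1/2s$, whose norms are $\sqrt s$ and $1/(2\sqrt s)$. Thus $[\NN]=\delta'[\NN_0]$, where $\delta'=\delta$ in the first case and $\delta'=\delta/2$ in the second.

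\emph{Step 2: $[d][R]=[\NN][R_0]$.} Let $\mathcal C$ be the cokernel of $dR=\NN R_0$. The kernel--cokernel sequences of the two compositions are
\begin{gather*}
0\to Z\oplus H^0(\Sigma)\to Z\oplus H^0(\Sigma_0)\to H^0(S)\to H^1(\Sigma)\to\mathcal C\to H^1(S)\to0,\\
0\to H^0(\Sigma_0)\to Z\oplus H^0(\Sigma_0)\to Z\xrightarrow{\,0\,}H^1(\Sigma_0)\to\mathcal C\to H^2(\Sigma)\to0 .
\end{gather*}
By the description of $\coker R$ above, $H^1(\Sigma)\to\mathcal C$ factors through restriction to $\Sigma_0$. By the same description, the maps $H^0(S)\to H^1(\Sigma)$ and $H^1(\Sigma_0)\to\mathcal C\to H^1(S)$ are, up to sign, those of the Mayer--Vietoris sequence. The map $\mathcal C\to H^2(\Sigma)$ factors through the coboundary $H^1(S)\to H^2(\Sigma)$.

Give $\mathcal C$ the lattice $H^1(\Sigma_0;\Z)$. If $\Sigma$ is closed, adjoin a lift of a class in $H^1(S;\Z)$ with total integral $1$. The Mayer--Vietoris sequence over $\Z$ then shows that both rows are exact sequences of lattices, which proves the claim.

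\emph{Step 3: the remaining constant.} For $k\in C^\infty(S;\C)$ put $\re_Sk=(\re k_{\ge0},-\re k_{<0})$. Up to smoothing operators, $R=(\re_{\dS}\oplus1)P$ and $R_0=(\re_{\dS}\oplus\re_S)P_0$. So Steps 1 and 2 give
\[
[d]\,[\re_{\dS}\oplus1]\,e'_\Sigma=\delta'\,[\NN_0]\,[\re_{\dS}\oplus\re_S]\,e'_{\Sigma_0}.
\]
On the nonconstant modes of $S$, both $d$ and $\NN_0\re_S$ send $k$ to $(\re k,\im dk)$. On the constants of each circle, $d$ and $\re_S$ are coordinate projections of $\R^2$, and $\NN_0$ has determinant $2$. Therefore $e'_\Sigma=2^s\delta'e'_{\Sigma_0}$. Since $\Sigma_0$ has $2s$ more boundary circles than $\Sigma$, this is the assertion.
\end{proof}

\section{Conformal field theory}\label{cft}
\subsection{The abelian WZW-model}
Let $\LL_\Sigma=(\Det_\Sigma\otimes\overline{\Det}_\Sigma)^{c/2}$. The determinant line of $\bar\partial$ on functions accounts for two units of central charge, so this is the line of central charge $(c,c)$. It is written $L_\Sigma^{(c,c)}$ in \cite{P}, where the exponents should be read in units of central charge.

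Identify $\h$ with $L^2(X)$ by Lemma \ref{pw}. For $\alpha=z\,e_\Sigma^{c/2}\in\LL_\Sigma$, let
\[
\Psi_{(\Sigma,\alpha)}:\h^{\otimes\,\mathrm{in}}\to\h^{\otimes\,\mathrm{out}}
\]
be the integral operator with kernel $zK_\Sigma$.

\begin{theorem}\label{main}
The pair $(\h,\Psi)$ is a unitary conformal field theory of central charge $c$. That is:
\begin{itemize}
\item[$i)$] $\Psi_{(\Sigma,\alpha)}$ depends only on the isomorphism class of $(\Sigma,\alpha)$, and disjoint unions go to tensor products;
\item[$ii)$] $\Psi_{(\Sigma_2,\alpha_2)}\Psi_{(\Sigma_1,\alpha_1)}=\Psi_{(\Sigma,\alpha)}$ when $\Sigma$ is the composite cobordism and $\alpha$ is the image of $\alpha_1\otimes\alpha_2$;
\item[$iii)$] $\Psi_{(\Sigma,\alpha)}$ is of trace class, and depends smoothly on $(\Sigma,\alpha)$ in trace norm;
\item[$iv)$] $\Psi_{(\overline\Sigma,\bar\alpha)}=\Psi_{(\Sigma,\alpha)}^*$.
\end{itemize}
\end{theorem}
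\begin{proof}
Property $i)$ holds by construction. By Proposition \ref{anom}, the element $e_{\Sigma_1}^{c/2}\otimes e_{\Sigma_2}^{c/2}$ maps to $\delta^{-c/2}e_\Sigma^{c/2}$, so $ii)$ is Proposition \ref{sew}.

By Lemma \ref{l2}, the operators are Hilbert--Schmidt and smooth in that norm. If $\Sigma$ has no outgoing boundary, its operator has rank at most one. Otherwise, cutting off a collar of the outgoing boundary writes the operator as a product of two such smooth families. This gives $iii)$.

Reversing the orientation exchanges incoming and outgoing circles and conjugates $w$ and $w_\partial$, so $K_{\overline\Sigma}=\overline{K_\Sigma}$. The map $f\mapsto\bar f$ identifies $R_\Sigma$ with $R_{\overline\Sigma}$, together with their lattices, and likewise for $\bar\partial$. It matches the two projections $\pr$ except on the constant modes, which carry their standard bases. Hence it takes $e_\Sigma$ to $e_{\overline\Sigma}$, and $iv)$ follows.
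\end{proof}

\subsection{Comparison with geometric quantization}
It remains to recognize $\Psi$ as the operator defined in \cite{P}. Let $\Sigma$ be connected of genus $g$, with $n\ge1$ boundary circles. Reversing a parametrization replaces $U$ by its conjugate, so we may take all circles to be outgoing.

Let $V(\Sigma)$ be the space of closed and coclosed $\ft$-valued $1$-forms, with the $L^2$ norm, the symplectic form $\int\ip{\eta\wedge\eta'}$, and the Hodge complex structure $J$. Let $\F_\Sigma$ be its Fock space as in \eqref{weyl}, with vacuum $\Omega_J$. For a harmonic map $u$ put $U(u)=\ee(-q(u))W(du)$. Then
\[
\ip{\Omega_J,U(u)\Omega_J}=w(u),\qquad U(u)U(u')=\ee\Big(\int_\Sigma B(du\wedge du')\Big)U(u+u').
\]
The last integral equals $\sum_{\dS}b(u,u')$ modulo $\Z$. Indeed, $b(\ell,\ell')=\int_0^1B(\ell,d\ell')-B(m,\ell'(0))$ is the holonomy of a line bundle on $T\times T$ with curvature $B(dx\wedge dx')$. In particular, the group $\Gamma=H^1(\Sigma,\dS;\Lambda)$ of harmonic maps with zero boundary values acts on $\F_\Sigma$, commuting with every $U(u)$.

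We now recall the definitions of \cite{P}. A vector $\xi\in\F_\Sigma$ is a holomorphic section $\eta\mapsto\ip{W(\eta)\Omega_J,\xi}$ of the prequantum line bundle. The space $\h^0_\Sigma$ consists of the square integrable holomorphic sections on $V(\Sigma)/\Gamma$. This means the tensor product of that space for the finite dimensional complex span of $\Gamma$ with the Fock space of its orthogonal complement. The loops that extend over $\Sigma$ act on $\h_\Sigma^0$ by $U$, and $\h_\Sigma$ is the induced projective representation of $LT^n$. The vector $\Omega_\Sigma\in\h_\Sigma^0$ represents evaluation at the origin.

For $\vec\lambda\in A^n$ put $\h_{\vec\lambda}=\bigotimes_j\h_{\lambda_j}$, and let $\psi_i$ run through orthonormal bases of all the intertwiner spaces $\Hom(\h_{\vec\lambda},\h_\Sigma)$. The operator of \cite{P} is, up to the normalization of $\Omega_\Sigma$,
\[
\rho_\Sigma=\sum_i\psi_i^*\Omega_\Sigma\otimes\overline{\psi_i^*\Omega_\Sigma}\ \in\h^{\otimes n}.
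\]

For a coherent vector $\xi=W(\eta)\Omega_J$, the series $\Theta\xi=\sum_{\gamma\in\Gamma}U(\gamma)\xi$ represents evaluation at $\eta$ in $\h_\Sigma^0$. To see this, unfold the reproducing formula of the finite dimensional Fock space. This is permitted because square integrable sections on the quotient are bounded, by the mean value inequality. So the vectors $\Theta\xi$ span a dense subspace, $\Omega_\Sigma=\Theta\Omega_J$, and
\begin{equation}\label{theta}
\ip{\Theta\xi,\Theta\xi'}=\sum_{\gamma\in\Gamma}\ip{\xi,U(\gamma)\xi'}.
\end{equation}

\begin{lemma}\label{mult}
The vector $\Omega_\Sigma$ is cyclic, and $\h_\Sigma$ is the sum of $|A|^g$ copies of each $\h_{\vec\lambda}$ with $\sum_j\lambda_j=0$.
\end{lemma}
\begin{proof}
A section orthogonal to the orbit of $\Omega_\Sigma$ vanishes on all exact forms. These span $V(\Sigma)$ over $\C$, since $u\mapsto[*du]$ maps onto $H^1(\Sigma)$. The section therefore vanishes, which proves cyclicity.

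The splitting $V(\Sigma)=V^n\oplus V_0$ used in \eqref{terms} is symplectically orthogonal, and the form $Q$ there is of trace class. By Shale's theorem, cf.\ \S\ref{gauss}, $\F_\Sigma$ is the tensor product of $\F^{\otimes n}$ with the Schr\"odinger representation of $V_0$.

For $j<n$, let $f_j$ be the harmonic function equal to $1$ on the $j$th circle and $0$ on the others. Complete the $df_j$ to a basis of $H^1(\Sigma,\dS;\Z)$ by $g$ symplectic pairs $a_k,b_k$. Realize $\F_\Sigma$ as $\F^{\otimes n}$-valued functions of $(p,p')\in\ft^{n-1}\times\ft^g$, where $x\,df_j$ and $x\,a_k$ multiply by $\ee(\ip{p_j,x})$ and $\ee(\ip{p'_k,x})$, and $x\,b_k$ translates $p_k'$. The phase $q$ vanishes on the span of the $df_j$ and $a_k$, and on the span of the $b_k$. Coherent vectors are Schwartz functions, and their span is dense in the Schwartz topology by \S\ref{gauss}.

By Poisson summation, \eqref{theta} is a positive constant times
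\[
\sum_{p\in(\Lambda^\circ)^{n-1}}\ \sum_{\kappa\in A^g}\Big\langle\sum_{p'\in\kappa}\xi(p,p'),\sum_{p'\in\kappa}\xi'(p,p')\Big\rangle .
\]
Hence $\h^0_\Sigma\cong\F^{\otimes n}\otimes\ell^2((\Lambda^\circ)^{n-1}\times A^g)$, with $T^n$ acting by the weights $(p,-\sum_jp_j)$. After induction, each weight whose components sum to an element of $\Lambda$ has weight space $\F^{\otimes n}\otimes\C^{|A|^g}$. The group $\Lambda^n$ commutes with $V^n$ and translates the weights freely, which gives the decomposition.
\end{proof}

\begin{proposition}\label{same}
We have $\Phi^{\otimes n}\rho_\Sigma=\nu^{-n/2}K_\Sigma$, and this vector is nonzero.
\end{proposition}
\begin{proof}
By Lemma \ref{mult}, $\rho_\Sigma$ is a nonzero operator of finite rank, and $\sum_i\psi_i\psi_i^*=1$. So \eqref{theta} gives
\[
\tr(\rho_\Sigma U(\ell))=\ip{\Omega_\Sigma,U(\ell)\Omega_\Sigma}=\sum_{u|_{\dS}=\ell}w(u),
\]
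where both sides vanish if $\ell$ does not extend. Now apply Lemmas \ref{pw} and \ref{l2}.
\end{proof}

In \cite{P}, the scale of $\Omega_\Sigma$ is fixed by identifying its line with a power of $\Det_\Sigma$. Only the modulus of that identification enters the operator, and here it is explicit: $e_\Sigma^{c/2}$ corresponds to $\nu^{n/2}\Omega_\Sigma\otimes\overline\Omega_\Sigma$. The values on closed surfaces are determined by gluing in a disk.

\subsection{The modular functor}
Suppose that $\Sigma$ has no closed components. Let $E(\Sigma,\vec\lambda)$ be the range of $\rho_\Sigma$ in $\h_{\vec\lambda}$, with dual factors for the incoming circles. Since $\Omega_\Sigma$ is cyclic, the map $\psi\mapsto\psi^*\Omega_\Sigma$ is injective. So these are the conformal blocks of \cite{P}, and Lemma \ref{mult} gives their dimensions.

For positive $\alpha\in\LL_\Sigma$, there is a unique inner product on $\bigoplus_{\vec\lambda}E(\Sigma,\vec\lambda)$ for which $\Psi_{(\Sigma,\alpha)}=\sum_i\beta_i\otimes\bar\beta_i$ over an orthonormal basis. It is inversely proportional to $\alpha$, so it defines a pairing $\overline E\otimes E\to\LL_\Sigma$. For closed connected $\Sigma$, choose a disk $D$ and put $E(\Sigma)=E(\Sigma\setminus D,0)\otimes E(D,0)$.

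\begin{corollary}
The spaces $E(\Sigma,\vec\lambda)$ form a unitary modular functor. They are holomorphic vector bundles, multiplicative under disjoint union, with $\dim E(\C\mathbb P^1)=1$. For $\Sigma=\Sigma_1\cup_S\Sigma_2$, contraction along $S$ defines an isomorphism
\[
\bigoplus_{\vec\sigma\in A^S}E(\Sigma_1,\vec\lambda_1,\vec\sigma)\otimes E(\Sigma_2,\vec\sigma,\vec\lambda_2)\longrightarrow E(\Sigma,\vec\lambda_1,\vec\lambda_2)
\]
that preserves the $\LL$-valued inner products.
\end{corollary}
\begin{proof}
Multiplicativity and the normalization are immediate. Let $\Sigma$ be connected with boundary, and let $\beta'_j$ be the contractions of an orthonormal basis of the left hand side. Propositions \ref{sew} and \ref{anom} say that
\[
\sum_j\beta'_j\otimes\bar\beta'_j=\sum_i\beta_i\otimes\bar\beta_i .
\]
Hence contraction is a coisometry onto the right hand side; this is the familiar comparison of two Kraus decompositions \cite{K}.

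Consider the graph whose vertices are the components of $\Sigma_0$ and whose edges are the circles of $S$, and let $t$ be its first Betti number. The contributing $\vec\sigma$ are the $A$-valued flows with prescribed divergence. There are $|A|^t$ of them if the signed sum of the external labels vanishes, and none otherwise. The genus of $\Sigma$ is $t$ plus the genera of the pieces, so both sides have the same dimension. The coisometry is therefore unitary.

On a closed surface, any two choices of $D$ can be shrunk to disjoint disks and removed together. The factorization just proved identifies the resulting spaces, consistently since contraction is associative. Choosing $D$ inside $\Sigma_1$ then gives factorization for closed $\Sigma$.

Finally, let $J$ vary holomorphically. View $V(\Sigma)$ as closed forms modulo differentials of functions vanishing on $\dS$. Then $V(\Sigma)$, $\Gamma$ and the model of $\F_\Sigma$ in Lemma \ref{mult} are independent of $J$, and only $\Omega_J$ moves. It spans the line annihilated by the closed $(1,0)$-forms. These vary holomorphically, so this line has local holomorphic generators \cite[\S9.5]{PS}. Such a generator is locally bounded in each Schwartz seminorm, since these are controlled by vacuum moments, and so it is holomorphic in the Schwartz topology. The vectors $\psi_i^*\Theta\Omega_J$ then form a holomorphic frame.
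\end{proof}

\appendix
\section{Standard facts}
\subsection{Gaussian integrals and Fock spaces}\label{gauss}
Let $\mathfrak h\subset\mathfrak h'$ be a dense Hilbert--Schmidt inclusion of real Hilbert spaces. Let $\mu$ be the measure on $\mathfrak h'$ for which orthonormal coordinates of $\mathfrak h$ are independent with density $e^{-\pi t^2}$. Let $M$ be positive and invertible, and suppose that $(h,(M-1)h)$ and $(k,h)$ extend continuously to $h\in\mathfrak h'$. Then $M-1$ is of trace class, and diagonalizing it gives
\begin{equation}\label{G}
\int e^{-\pi(h,(M-1)h)+2\pi(k,h)}\,d\mu(h)=(\det M)^{-1/2}\,e^{\pi(k,M^{-1}k)} .
\end{equation}
In finitely many of the variables we may write Lebesgue measure as $e^{\pi|x|^2}d\mu(x)$.

Two further theorems are used, only in the comparison with \cite{P} and its corollary. Two compatible complex structures on a symplectic space, whose norms are equivalent and differ by a Hilbert--Schmidt form, have equivalent Fock representations \cite{Sh}. In a unitary representation of a Lie group, a dense invariant subspace of smooth vectors is dense in the $C^\infty$ topology \cite[Thm.~1.3]{Po}.

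\subsection{Boundary values of harmonic functions}
\begin{lemma}\label{dn}
Let $\Sigma$ have no closed components. For $u$ harmonic, the quadratic form $\En(u)-\|u|_{\dS}\|^2$ has a smooth kernel on $\dS\times\dS$, depending smoothly on $\Sigma$. Consequently, $f\mapsto f|_{\dS}-\pr f$ is smoothing on $\Hol(\Sigma)$.
\end{lemma}
\begin{proof}
Identify a collar of each circle conformally with a collar of the unit circle in the disk. This can be done smoothly in parameters. Suppose first that the parametrizations are those of the disk. Then $u$ minus the cut-off Poisson integrals of its boundary values vanishes on $\dS$, and its Laplacian is a smoothing operator applied to those values. Elliptic regularity gives the claim.

For other parametrizations, use $\|u\|^2=-\frac1\pi\iint\log|\sin\pi(\theta-\theta')|\,du(\theta)\,du(\theta')$. A diffeomorphism $\varphi$ changes the logarithm by
\[
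\log\left|\frac{\sin\pi(\varphi(\theta)-\varphi(\theta'))}{\sin\pi(\theta-\theta')}\right|,
\]
which is smooth. The last statement follows from $dv=*du$ for $f=u+iv$.
\end{proof}

\subsection{Determinant lines}\label{lines}
For a real Fredholm operator $P$, let $|P|$ be the half-line $|\det\ker P|^{-1}\otimes|\det\coker P|$. If $P$ is complex linear, this is the positive part of $\Det P\otimes\overline{\Det P}$. Lattices in the kernel and cokernel determine an element $[P]\in|P|$. We complete boundary functions in $H^{1/2}$ and boundary $1$-forms in $H^{-1/2}$, so that smoothing operators are of trace class. We use the following rules, cf.\ \cite[App.~B]{S} and \cite[\S4, especially Thm.~4.9]{KNW}.
\begin{itemize}
\item[$i)$] The kernel--cokernel sequence identifies $|PP'|$ with $|P|\otimes|P'|$, associatively. Likewise, a block triangular operator has the product of the half-lines of its diagonal blocks.
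\item[$ii)$] If $P-P'$ is of trace class, there is a canonical isomorphism $|P|\cong|P'|$. These isomorphisms are transitive and commute with those in $i)$.
\item[$iii)$] Let $M\ge0$ with $M-1$ of trace class. The element of $|M|$ given by an orthonormal basis of $\ker M=\coker M$ corresponds to $\det'M\in|1|=\R_{>0}$.
\end{itemize}

\end{document}
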